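\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{THEOREM}
\newcommand{\Db}{\overline{D}}

\title{\bf SHORT PROOFS OF THE BOUNDS\\ ON THE LEAFAGE OF A DIGRAPH}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lin, Sen, and West placed the \emph{leafage} of a digraph in a chain of five
inequalities, each sharp and each admitting an unbounded gap. We give a shorter
proof of this theorem. It also shows that a digraph with $n$ vertices and
Ferrers dimension 2 can have disjoint Ferrers dimension greater than $n^{1/3}$.
\end{abstract}

\section*{1. INTRODUCTION}

Let $D$ be a finite digraph, with loops allowed, on a set $V$ of $n(D)$
vertices. We write $u\to v$ when $uv$ is an edge. A \emph{subtree
representation} of $D$ consists of a \emph{host} tree with at least two vertices
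and, for each $v\in V$, a nonempty \emph{source} subtree $S_v$ and a nonempty
\emph{sink} subtree $T_v$, such that $u\to v$ exactly when $S_u$ meets $T_v$.
Representations by pairs of sets go back to Beineke and Zamfirescu [1]; hosts
that are paths give the interval digraphs of Sen, Das, Roy, and West [10]. Lin,
Sen, and West [6] defined the \emph{leafage} $l(D)$ as the least possible number
of leaves of the host. The \emph{catch leafage} $l^*(D)$ is the same minimum
over \emph{catch representations}, those whose sinks are single vertices.

The lower bounds on leafage concern the set $\Db\subseteq V\times V$ of
nonedges. A set $F\subseteq V\times V$ is a \emph{Ferrers digraph} [9] if
\[
uv\in F\ \text{ and }\ xy\in F\quad\Longrightarrow\quad
uy\in F\ \text{ or }\ xv\in F. \tag{1}
\]
A strict linear order on a subset of $V$ is an example. The \emph{Ferrers
dimension} $f(D)$ is the least number of Ferrers digraphs with union $\Db$.
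Requiring them to partition $\Db$ defines the \emph{disjoint Ferrers dimension}
$f^*(D)$. For the upper bound, let $P(D)$ be the inclusion poset of the
predecessor sets $N^-(v)=\{u: u\to v\}$, and let $w(P(D))$ be its \emph{width},
the largest size of an antichain.

The main theorem of [6] is the chain
\[
f(D)\le f^*(D)\le l(D)\le l^*(D)\le w(P(D))\le n(D), \tag{2}
\]
where the fourth inequality assumes $w(P(D))\ge2$, together with two
assertions about its quality. First, all six terms can equal any given
$n\ge3$. Second, each of the first five terms can stay at most 3 while the next
grows without bound; the small values attained are $2,3,2,2,1$, respectively.
The first and last inequalities in (2) hold by definition. We prove all the
rest, quoting only Dilworth's Theorem [2], which is also used in [6]: a finite
poset of width $w$ can be partitioned into $w$ chains.

Three changes shorten the proof. In Section 2 we identify the width with the
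leafage of representations whose sources share a vertex. This one fact gives
$l^*\le w$ and the gaps on both sides of $l$, so the lemmas of [6] on
betweenness and asteroidal collections are not needed. In Section 3 we prove
$f^*\le l$ by listing the leaves in any order; the original argument uses a
plane embedding and the exact double cover of the edges by its boundary paths.
Also in Section 3, we separate $f$ from $f^*$ using the nonsingularity of $J-I$,
where $J$ is the all-ones matrix. This replaces a Ramsey-type induction and
lowers the size of the examples from factorial to cubic.

Much is retained from [6]: the examples $D_n$, $E_n$, $F_n$, $M_{k,m}$ with
their Ferrers covers, the construction in Theorem 1, the use of paths between
consecutive leaves in Theorem 2, and the first step of Theorem 4. The lower
bound in Theorem 1 extends the argument of [6, Theorem 9] from sink points to
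sink subtrees. Bounding a partition into rectangles by a rank is a standard
method; see Graham and Pollak [3] and Mehlhorn and Schmidt [8]. We do not
revisit the further examples and structural results of [6], which the main
theorem does not require.

We know of no earlier proof other than the original. Among related results,
Leclerc [4] linked the number of leaves of a tree to order dimension, and Lin,
McKee, and West [5] bounded the leafage of a chordal graph by a width. London
[7] recently studied Ferrers partitions of bipartite graphs and proved a bound
equivalent to $f^*(D)\le w(P(D))$, without the intermediate terms of (2).

\section*{2. ROOTED REPRESENTATIONS AND WIDTH}

Call a subtree representation \emph{rooted} if some host vertex $q$ lies in
$S_u$ for every vertex $u$ that has a successor.

\begin{theorem}
The least number of host leaves in a rooted representation of $D$ is
$\max\{2,w(P(D))\}$, and a catch representation attains it.
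\end{theorem}

\begin{proof}
Take a representation rooted at $q$ in a host with $k$ leaves; here $k\ge2$. Let
$t_v$ be the vertex of $T_v$ nearest to $q$. If $u\to y$, then $S_u$ contains
$q$ and meets $T_y$, so it contains the $q,t_y$-path. Hence
$N^-(y)\subseteq N^-(v)$ whenever $t_v$ lies on that path. The sets $N^-(v)$
with $t_v$ on a fixed path from $q$ to a leaf therefore form a chain. The $k$
such paths cover the host, so $w(P(D))\le k$.

Conversely, partition $P(D)$ into $w(P(D))$ chains. Form a host on $P(D)$ and a
new vertex $q$ by running a path from $q$ through each chain, from its largest
set to its smallest. This tree has $\max\{2,w(P(D))\}$ leaves. Let $T_v$ be the
single host vertex $N^-(v)$, and let $S_u$ be induced by $q$ and the sets that
contain $u$. Then $S_u$ is connected, and it meets $T_v$ exactly when
$u\in N^-(v)$.
\end{proof}

Thus $l$ and $l^*$ are defined for every digraph, and
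$l(D)\le l^*(D)\le\max\{2,w(P(D))\}$.

\section*{3. LEAFAGE AND FERRERS PARTITIONS}

One inequality of (2) remains.

\begin{theorem}
Every digraph $D$ satisfies $f^*(D)\le l(D)$.
\end{theorem}

\begin{proof}
Represent $D$ in a host $H$ with leaves $z_1,\dots,z_k$, listed in any order,
and put $z_{k+1}=z_1$. A \emph{branch} is either component of $H-e$, for an edge
$e$. Each branch contains some leaf of $H$ and omits another, so we may color it
with the least $i$ such that it contains $z_i$ but not $z_{i+1}$. The branches
of color $i$ are nested, since each is the side containing $z_i$ of an edge on
the $z_i,z_{i+1}$-path.

For a nonedge $uv$, let $B_{uv}$ be the component of $H-V(S_u)$ containing
$T_v$. It is a branch; give $uv$ its color. Suppose that $uv$ and $xy$ have the
same color. By symmetry, assume $B_{xy}\subseteq B_{uv}$. Then
$T_y\subseteq B_{uv}$, so $uy$ is a nonedge with $B_{uy}=B_{uv}$, and it has
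that color too. Each of the $k$ color classes thus satisfies (1).
\end{proof}

Say that nonedges $uv$ and $xy$ \emph{conflict} if $uy$ and $xv$ are edges. By
(1), no Ferrers digraph inside $\Db$ contains a conflicting pair. Let $D_n$ be
the digraph with $n\ge3$ vertices whose nonedges are just the loops. These
conflict pairwise, so $f(D_n)\ge n$. Hence $D_n$ gives equality throughout (2).

We turn to the gaps, beginning with the one between $f^*$ and $l$.

\begin{theorem}
For $n\ge3$, let $E_n$ have vertices $0,1,\dots,n-1$ and edges $0i$, $i0$, $ii$
for $1\le i<n$. Then $f(E_n)=f^*(E_n)=3$ and $l(E_n)=n$.
\end{theorem}

\begin{proof}
The nonedges split into $\{00\}$ and the linear orders $<$ and $>$ on
$\{1,\dots,n-1\}$, while $00$, $12$, $21$ conflict pairwise. Hence
$f(E_n)=f^*(E_n)=3$. The $n$ predecessor sets, namely $\{1,\dots,n-1\}$ and the
pairs $\{0,i\}$, form an antichain. As $E_n$ is symmetric, exchanging sources
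with sinks turns one representation into another. By Theorem 1, it suffices to
show that every representation is rooted, possibly after this exchange.

Regard subtrees as sets of vertices and edges, and let $Q$ be the shortest path
from $S_0$ to $T_0$. For $i\ge1$, the union $S_i\cup T_i$ is connected and meets
both $S_0$ and $T_0$, so it contains $Q$. Since $S_i\cap T_j=\emptyset$ for
distinct $i,j\ge1$, the distributive law gives
\[
Q\ \subseteq\ \bigcap_{i\ge1}(S_i\cup T_i)
\ =\ \Big(\bigcap_{i\ge1}S_i\Big)\cup\Big(\bigcap_{i\ge1}T_i\Big).
\]
The two subgraphs on the right share no vertex, because $S_1$ misses $T_2$.
Being connected, $Q$ lies in one of them; after an exchange we may assume it is
the first. The end of $Q$ in $S_0$ now belongs to every source.
\end{proof}

To separate $f$ from $f^*$, let $M_{k,m}$ have $k$ \emph{levels}
$L_1,\dots,L_k$ of $m$ vertices each, with $u\to v$ exactly when $u=v$ or $u$
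lies in an earlier level than $v$. For distinct $u,v$ in one level, the nonedges
$uv$ and $vu$ conflict. Now take two linear orders that list the levels in turn
and are opposite within each level. A pair $uv$ is a nonedge exactly when $u$
follows $v$ in at least one of them. Hence $f(M_{k,m})=2$ for all $m\ge2$.

\begin{theorem}
If $c\ge1$, $k>\binom c2$, and $m>2c$, then $f^*(M_{k,m})>c$.
\end{theorem}

\begin{proof}
Suppose that the nonedges are colored with $c$ colors, each class satisfying
(1). View $L\times L$, for a level $L$, as a matrix whose off-diagonal positions
are colored. The \emph{box} of a color in $L$ is $X\times Y$, where $X$ and $Y$
are the sets of rows and of columns of this matrix in which the color occurs.

First, the boxes of two colors $a,b$ meet in at most one level. Suppose they
meet in both $L_r$ and $L_s$, with $r<s$. Then both colors occur in some column
$v$ of $L_r\times L_r$ and in some row $u$ of $L_s\times L_s$. Choose $x\in L_r$
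and $y\in L_s$ so that $xv$ and $uy$ have color $a$. Since $xy$ is an edge, (1)
forces $uv$ to have color $a$. By the same reasoning it has color $b$, which is
impossible.

As $k>\binom c2$, some level $L$ therefore has pairwise disjoint boxes. In $L$,
every off-diagonal position in a box has the color of that box. No box contains
two diagonal positions $uu$ and $vv$, since the conflicting nonedges $uv$ and
$vu$ would then share its color. Delete from $L$ the at most $c$ vertices whose
diagonal positions lie in boxes, leaving a set $Z$ with $|Z|\ge m-c>c$.

Restricted to $Z\times Z$, the boxes partition the off-diagonal positions. Thus
the real matrix $J-I$ of order $|Z|$ is a sum of $c$ matrices of rank at most 1.
But its eigenvalues $|Z|-1$ and $-1$ are nonzero, so its rank is $|Z|>c$, a
contradiction.
\end{proof}

Taking $k=\binom c2+1$ and $m=2c+1$ gives a digraph with $n<(c+1)^3$ vertices,
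$f=2$, and $f^*>n^{1/3}$.

For comparison, [6, Theorem 6] assumes $m\ge3c!/2$, which implies $m>2c$ once
$c\ge3$. Its two smaller cases are not needed for the gap, but they are quickly
recovered. The case $c=1$ follows from $f(M_{k,m})=2$. When $c=2$ and $m\ge3$,
the two disjoint boxes in $L$ have disjoint row sets or disjoint column sets.
Then all rows, or all columns, are monochromatic, and two of them share a color.
This gives some conflicting pair $uv,vu$ a single color.

\section*{4. CATCH LEAFAGE}

The gap between $l$ and $l^*$ also comes from Theorem 1.

\begin{theorem}
If $P(D)$ has a greatest element, then $l^*(D)=\max\{2,w(P(D))\}$. In
particular, for $n\ge3$, the digraph $F_n$ obtained from $E_n$ by adding the
loop $00$ has $l(F_n)=2$ and $l^*(F_n)=n-1$.
\end{theorem}

\begin{proof}
If $N^-(v)$ is the greatest element, then every catch representation is rooted
at the point $T_v$, and Theorem 1 applies. The predecessor sets of $F_n$ are the
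whole vertex set and the $n-1$ pairs $\{0,i\}$, so $l^*(F_n)=n-1$. To represent
$F_n$ in the path with vertices $1,\dots,n-1$, put $S_i=T_i=\{i\}$ for $i\ge1$,
and let $S_0$ and $T_0$ be the whole path.
\end{proof}

Two gaps are left. The digraph consisting of $n\ge2$ loops is represented in a
path by $S_i=T_i=\{i\}$, and its predecessor sets are distinct singletons, so it
has $l^*=2$ and $w=n$. The digraph in which all $n^2$ pairs are edges has $w=1$.
Thus every inequality in (2) is sharp, and every one admits an unbounded gap.

\section*{References}
\begin{enumerate}
\item[{[1]}] L.W. Beineke and C.M. Zamfirescu, Connection digraphs and second
order line graphs. \emph{Discrete Math.} 39 (1982), 237--254.
\item[{[2]}] R.P. Dilworth, A decomposition theorem for partially ordered sets.
\emph{Ann. Math.} 51 (1950), 161--166.
\item[{[3]}] R.L. Graham and H.O. Pollak, On the addressing problem for loop
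switching. \emph{Bell System Tech. J.} 50 (1971), 2495--2519.
\item[{[4]}] B. Leclerc, Arbres et dimension des ordres. \emph{Discrete Math.}
14 (1976), 69--76.
\item[{[5]}] I.-J. Lin, T.A. McKee, and D.B. West, The leafage of a chordal
graph. arXiv:math/9807022 (1998).
\item[{[6]}] I.-J. Lin, M.K. Sen, and D.B. West, Intersection representation of
digraphs in trees with few leaves. arXiv:math/9807165 (1998).
\item[{[7]}] A. London, Edge partitions into induced-$2K_2$-free bipartite
graphs. arXiv:2603.00593 (2026).
\item[{[8]}] K. Mehlhorn and E.M. Schmidt, Las Vegas is better than determinism
in VLSI and distributed computing. \emph{Proc. 14th ACM Symp. Theory of
Computing} (1982), 330--337.
\item[{[9]}] J. Riguet, Les relations de Ferrers. \emph{C. R. Acad. Sci. Paris}
232 (1951), 1729--1730.
\item[{[10]}] M. Sen, S. Das, A.B. Roy, and D.B. West, Interval digraphs: an
analogue of interval graphs. \emph{J. Graph Theory} 13 (1989), 189--202.
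\end{enumerate}

\end{document}
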